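\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\BMW}{\mathrm{BMW}}

\title{Reducibility of the Cohen--Wales representations at all parameters, and semisimplicity of the CGW algebra of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We find the parameters at which the Cohen--Wales representation of an Artin group of type $A$, $D$ or $E$ is reducible. The criterion holds over every field and for all nonzero values of both parameters. It removes the hypotheses from Levaillant's theorem in type $D_n$ and covers $E_7$ and $E_8$. The proof rebuilds the representation from a Hecke module with a basis indexed by the roots, and identifies its maximal submodule by means of one Hecke operator. We then give a necessary and sufficient condition for the semisimplicity of the CGW algebra of type $D_n$. It shows that Levaillant's conjecture on this question is false, and corrects it. No computer calculation is used.

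\section{Introduction}

\subsection{Definitions and history}

Bigelow \cite{Big} and Krammer \cite{Kr} proved that the braid groups are linear, using a representation due to Lawrence \cite{La}. Cohen and Wales \cite{CW}, and independently Digne \cite{Di}, extended this representation to the Artin groups of types $D$ and $E$. It depends on two parameters $r$ and $t$. Cohen, Gijsbers and Wales \cite{CGW} showed that it factors through a generalization of the Birman--Murakami--Wenzl algebra, the CGW algebra, and that it is generically irreducible.

In type $A$, its reducible specializations were studied by Levaillant and Wales \cite{LW}, and Rui and Si \cite{RS1} computed the Gram determinants of all cell modules. In type $D_n$, Levaillant \cite{L1} found six exceptional values of $t$ over $\mathbb C$, under the hypothesis
\begin{equation}\label{ss}
r^{2k}\neq1\quad(1\le k\le n),\qquad r^{2k}\neq-1\quad(1\le k\le n-1).
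\end{equation}
She classified the invariant subspaces in \cite{L2} and treated $E_6$ in \cite{L3}. The criteria of \cite{L1,L3} rely on computer calculations. We know of no earlier criterion for $D_n$ without \eqref{ss}, and of none for $E_7$ or $E_8$.

The paper \cite{L1} also proposes a conjecture on the semisimplicity of the CGW algebra of type $D_n$. The corresponding problem was solved by Rui and Si for the BMW algebras of type $A$ \cite{RS1} and for the cyclotomic BMW algebras \cite{RS2}; see also \cite{RS3} for individual cell modules. For the Brauer algebras of types $D$ and $E$, which are the classical limits of the CGW algebras, it was solved recently by Liu and Luan \cite{LL}.

\subsection{Notations and main results}

Let $\Phi$ be a root system of type $A_n$ ($n\ge2$), $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$, with all roots of square length $2$. Its simple roots are $\al_i$, its simple reflections $s_i$, and its Weyl group $W$. We write $i\sim j$ for adjacent nodes, $\theta$ for the highest root, $h$ for the Coxeter number, and $N=nh/2$ for the number of positive roots.

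Let $F$ be a field and $r,t\in F^\times$. Put
\[
v=r^{-1},\qquad m=r^{-1}-r,\qquad l=r^3t^{-1}.
\]
Our $r$ is that of \cite{L1}; the parameter called $r$ in \cite{CW} is our $v$. The Cohen--Wales representation $V$ has a basis $(x_\be)_{\be>0}$ on which the Artin generators act by
\begin{equation}\label{cw}
\sigma_ix_\be=t\,c_{i,\be}\,x_{\al_i}+
\begin{cases}
0&\text{if }\be=\al_i,\\
v\,x_{\be-\al_i}&\text{if }(\al_i,\be)=1,\\
x_\be&\text{if }(\al_i,\be)=0,\\
(1-v^2)x_\be+v\,x_{\be+\al_i}&\text{if }(\al_i,\be)=-1.
\end{cases}
\end{equation}
The $c_{i,\be}$ are polynomials in $v$ with integer coefficients, and $c_{i,\al_i}=v^4$. By \cite[\S3]{CW}, the Artin relations then force a recursion which determines all the $c_{i,\be}$.

\begin{maintheo}
Let $F$ be any field and let $r,t\in F^\times$ be arbitrary. The representation $V$ is reducible if and only if $t$ is one of the values listed below for its type. Otherwise $V$ is absolutely irreducible.
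\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
&\text{values of }t&\text{multiplicities}\\\hline
A_n&r^{2n+2},\,r^{n+1},\,r^2,\,-r^{n+1},\,-1&1,\,n,\,\frac{(n+1)(n-2)}2,\,n,\,\frac{n(n-1)}2\\
D_n&r^{4n-4},\,r^{2n-4},\,r^4,\,1,\,-r^{2n-2},\,-1&1,\,n-1,\,\frac{n(n-1)}2,\,\frac{n(n-3)}2,\,n,\,n(n-2)\\
E_6&r^{24},\,r^6,\,1,\,-r^{12},\,-1&1,\,20,\,15,\,6,\,30\\
E_7&r^{36},\,r^8,\,1,\,-r^{18},\,-1&1,\,27,\,35,\,7,\,56\\
E_8&r^{60},\,r^{12},\,1,\,-r^{30},\,-1&1,\,35,\,84,\,8,\,112
\end{array}
\]
For $A_2$ the value $r^2$ is omitted.
\end{maintheo}

The multiplicities are used in Theorem~\ref{T2}. For $D_4$ the monomial $r^4$ is listed twice, and has multiplicity $9$. The table has a uniform description. Its entries are the $r^a$, with $a$ an eigenvalue of the matrix $\big((\be,\ga)^2\big)_{\be,\ga>0}$, and the $-r^b$, with $b$ an eigenvalue of $\big((\be,\ga)\big)_{\be,\ga>0}$.

When $r^2\ne1$, the CGW algebra $B$ is generated over $F$ by elements $g_i$ satisfying the Artin relations and elements $e_i$ such that
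\begin{equation}\label{rel}
\begin{gathered}
me_i=l(g_i^2+mg_i-1),\qquad g_ie_i=l^{-1}e_i,\\
e_ig_je_i=le_i,\qquad e_ie_je_i=e_i\qquad(i\sim j).
\end{gathered}
\end{equation}
The last relation is part of the presentation in \cite{CGWD}; it follows from the others when $lm\neq-1$. By \cite[\S2]{CGW},
\begin{equation}\label{cons}
g_i^{-1}=g_i+m-me_i,\qquad e_i^2=\delta e_i,\qquad g_jg_ie_j=e_ig_jg_i=e_ie_j\quad(i\sim j),
\end{equation}
where $\delta=1-(l-l^{-1})/m$. Note that $\delta=0$ if and only if $l\in\{r^{-1},-r\}$.

Setting all $e_i=0$ gives the Hecke algebra $\cH$, with generators $T_i$ satisfying $T_i^2+mT_i=1$ and basis $(T_w)_{w\in W}$. A $B$-module killed by all the $e_i$ will be called a \emph{Hecke module}. Let $C$ be the set of nodes orthogonal to $\theta$, and let $W_C$ and $\cH_C$ be the corresponding parabolic subgroup and subalgebra. For an $\cH_C$-module $P$, put
\[
M(P)=\cH\otimes_{\cH_C}P,\qquad \Omega(x\otimes p)=xT_{s_\theta}\otimes p.
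\]
We check in \S\ref{s21} that $\Omega$ is an automorphism of the $\cH$-module $M(P)$.

\begin{theo}\label{T1}
Assume $r^2\ne1$, and let $P\neq0$ be a finite-dimensional $\cH_C$-module. The construction of \S\ref{s22} gives a $B$-module $U(P)$ of dimension $N\dim P$ with the following properties.
\begin{itemize}
\item[(i)] It has no nonzero Hecke submodule. Its largest Hecke quotient is $M(P)/(\Omega-l^{-1})M(P)$.
\item[(ii)] If $P$ is simple, then $U(P)$ has a unique simple submodule, which is the kernel of the map onto that quotient. In particular $U(P)$ is simple if and only if $l^{-1}$ is not an eigenvalue of $\Omega$.
\end{itemize}
\end{theo}

The use of $\cH_C$ as a ring of coefficients goes back to \cite{CGW}, where representations of the same degrees are built for generic parameters by solving a system of recursions. The Cohen--Wales representation corresponds to the one-dimensional module $P_0$ on which every $T_c$ acts by $r$.

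\begin{theo}\label{T2}
(i) The eigenvalues of $r^3\Omega$ on $M(P_0)$, with their algebraic multiplicities, are those in the table.

(ii) If $r^2\ne1$, then $V$ has a unique maximal invariant subspace. It is dual to $M(P_0)/(r^3\Omega-t)M(P_0)$. If $t$ is the value of exactly one of the distinct monomials in its row of the table, then the dimension of this subspace is the multiplicity of that monomial.
\end{theo}

We end with the semisimplicity problem. For $n\ge4$ put
\begin{align*}
\cE_n(r)={}&\{r^j: j\text{ odd},\ 3-2n\le j\le2n-5\}\cup\{r^{7-4k}:2\le k\le n\}\\
&\cup\{\pm r^j: j\text{ even},\ |j|\le n-3\}.
\end{align*}

\begin{theo}\label{T3}
Let $n\ge4$, $\operatorname{char}F\ne2$ and $r^2\neq1$. The CGW algebra of type $D_n$ is semisimple if and only if \eqref{ss} holds and $l\notin\cE_n(r)\cup\cE_n(-r^{-1})$.
\end{theo}

The conjecture in \cite{L1} asserts semisimplicity over $\mathbb C$ whenever $r$ is not a root of unity and $l$ avoids
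\[
\textstyle\bigcup_{k=4}^n\{r^{2k-5},-r^{5-2k},-r^{4k-7},r^{7-4k},r^{7-2k},-r^{2k-7}\}.
\]
By Theorem~\ref{T3} it fails for every $n\ge4$, for instance at $l=1$ and at $l=r$. We do not settle semisimplicity in type $E$, where we obtain only the necessary condition of Lemma~\ref{nec}.

Section 2 constructs $U(P)$. Section 3 proves Theorems \ref{T1} and \ref{T2} and the Main Theorem. Section 4 proves Theorem~\ref{T3}.

\section{Construction}

Up to and including Proposition~\ref{artin}, $F$ may be any commutative ring in which $r$ and $t$ are units, and $m$ may be zero. We write $M=M(P)$.

\subsection{The Hecke module on the roots}\label{s21}

The stabilizer of $\theta$ is $W_C$. For $\be\in\Phi$, let $u_\be$ be the shortest element of $W$ sending $\theta$ to $\be$. Put $[\be,p]=T_{u_\be}\otimes p$ and $M_\be=\{[\be,p]:p\in P\}$, so that $M=\bigoplus_{\be\in\Phi}M_\be$. Deodhar's lemma \cite[Lemma 2.1.2]{GP} gives
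\begin{equation}\label{act}
T_i[\be,p]=
\begin{cases}
[s_i\be,p]&\text{if }(\al_i,\be)>0,\\
[s_i\be,p]-m[\be,p]&\text{if }(\al_i,\be)<0,\\
[\be,T_cp]&\text{if }(\al_i,\be)=0.
\end{cases}
\end{equation}
In the first case $u_{s_i\be}=s_iu_\be$. In the last case $c\in C$ is defined by $u_\be^{-1}\al_i=\al_c$. Let $M^+$ and $M^-$ be the sums of the $M_\be$ over the positive and the negative roots.

The reflection $s_\theta$ fixes $\al_c$ for $c\in C$. Hence $u_{-\theta}=s_\theta$, and $T_{s_\theta}$ commutes with $\cH_C$. Thus $\Omega$ is a well-defined $\cH$-linear automorphism, and $\Omega[\theta,p]=[-\theta,p]$. For $\be>0$ put
\[
\overline{[\be,p]}=\Omega^{-1}[-\be,p].
\]
Roots are ordered as usual: $\ga\ge\be$ if $\ga-\be$ is a sum of simple roots.

\begin{lemma}\label{bar}
Let $\be>0$. If $\be$ is not simple and $(\al_i,\be)=1$, then $\overline{[\be-\al_i,p]}=(T_i+m)\overline{[\be,p]}$. Moreover $\overline{[\be,p]}\in[\be,p]+\sum_{\ga>\be}M_\ga$.
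\end{lemma}

\begin{proof}
The first assertion follows from $T_i[-\be+\al_i,p]=[-\be,p]$ and $T_i^{-1}=T_i+m$. The second holds for $\theta$, and we use descending induction on the height. We have $(T_i+m)[\be,p]=[\be-\al_i,p]+m[\be,p]$. For $\ga>\be$ we have $(T_i+m)M_\ga\subset M_\ga+M_{s_i\ga}$, and $s_i\ga\ge\ga-\al_i>\be-\al_i$.
\end{proof}

\subsection{Construction of the representation}\label{s22}

By Lemma~\ref{bar}, $\Omega^{-1}M^-\subset M^+$. Hence
\[
M=M^+\oplus K,\qquad\text{where }K=(1-l^{-1}\Omega^{-1})M^-.
\]
Let $U(P)=M^+$. For $x\in M^+$, let $g_ix$ be the projection of $T_ix$ to $M^+$ along $K$. Explicitly,
\begin{equation}\label{g}
g_i=T_i\ \text{ on }M_\be\quad(\be>0,\ \be\ne\al_i),\qquad g_i[\al_i,p]=l^{-1}\overline{[\al_i,p]}.
\end{equation}
Let $\pr_i:M^+\to P$ be the $\al_i$-coordinate. Its kernel is stable under $T_i$, and $\pr_ig_i=l^{-1}\pr_i$ by Lemma~\ref{bar}. In particular $g_i$ is invertible.

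\begin{prop}\label{artin}
The $g_i$ satisfy the Artin relations. For $P=P_0$, the transposes of the matrices $vg_i$ in the basis $([\be,1])_{\be>0}$ are the matrices $\sigma_i$ of \eqref{cw}.
\end{prop}

\begin{proof}
Put $K_i=(1-l^{-1}\Omega^{-1})M_{-\al_i}\subset K$. Then $T_ix-g_ix\in K_i$ for all $x\in M^+$. For $j\ne i$ we have $T_jM_{-\al_i}\subset M^-$. For $j\sim i$ we also have
\[
T_iT_jM_{-\al_i}=T_iM_{-\al_i-\al_j}\subset M^-.
\]
Since $\Omega$ is $\cH$-linear, $T_jK_i\subset K$ for $j\neq i$, and $T_iT_jK_i\subset K$ for $j\sim i$. It follows that, modulo $K$,
\[
T_jT_ix\equiv g_jg_ix\quad(j\ne i),\qquad T_iT_jT_ix\equiv g_ig_jg_ix\quad(j\sim i).
\]
So the $g_i$ inherit the Artin relations from the $T_i$.

Now take $P=P_0$ over $\mathbb Z[v^{\pm1},t^{\pm1}]$. On $\ker\pr_i$ the matrix of $vg_i$ is symmetric, and by \eqref{act} it is given by the last three cases of \eqref{cw}. Also $vg_i[\al_i,1]=tv^4\,\overline{[\al_i,1]}$. Thus the transposed matrices have the form \eqref{cw}, with coefficients independent of $t$ and with $c_{i,\al_i}=v^4$. They satisfy the Artin relations, so their coefficients obey the recursion of \cite{CW}. Hence they are the $\sigma_i$.
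\end{proof}

From now on $F$ is a field. When $m\ne0$, we define $e_i$ on $U(P)$ by the first relation in \eqref{rel}.

\begin{prop}\label{bmw}
If $m\ne0$, then $U(P)$ is a $B$-module. Moreover $\pr_je_i=\pr_i$ for $j\sim i$, and $\ker e_i=\ker\pr_i$.
\end{prop}

\begin{proof}
By \eqref{g}, $e_i$ vanishes on $\ker\pr_i$. So an identity $\pr_i\psi=\lambda\pr_i$ implies $e_i\psi=\lambda e_i$. Taking $\psi=g_i$ gives $g_ie_i=e_ig_i=l^{-1}e_i$.

Let $j\sim i$. The sum of the $M_\be$ with $\be>0$ and $\be\notin\{\al_i,\al_j,\al_i+\al_j\}$ is stable under $T_i$ and $T_j$, which agree with $g_i$ and $g_j$ on it. We compute modulo this subspace. Put $a=[\al_i,p]$, $b=[\al_j,p]$ and $c=[\al_i+\al_j,p]$. Lemma~\ref{bar} gives $\bar c\equiv c$ and $\bar a=(T_j+m)\bar c\equiv a+mc$. Therefore
\begin{align*}
g_ia&\equiv l^{-1}(a+mc),&g_ib&\equiv c-mb,&g_ic&\equiv b,\\
g_jb&\equiv l^{-1}(b+mc),&g_ja&\equiv c-ma,&g_jc&\equiv a.
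\end{align*}
The first line gives
\[
e_ia\equiv\delta a+b+(l^{-1}+m)c.
\]
Hence $\pr_je_i=\pr_i$, and so $\ker e_i=\ker\pr_i$. By the second line, the coefficient of $a$ in $g_je_ia$ is $-m\delta+l^{-1}+m=l$. Thus $\pr_ig_je_i=l\pr_i$. Finally $\pr_ie_je_i=\pr_je_i=\pr_i$. These two identities give the remaining relations in \eqref{rel}.
\end{proof}

\section{Reducibility}

\subsection{Action on a proper invariant subspace}

Levaillant observed that a proper invariant subspace of $V$ is a Hecke module \cite[Proposition 1]{L1}. Theorem~\ref{T1} identifies this module, in dual form. We need two lemmas. The second is a version of a lemma in \cite[\S3]{CGW}.

\begin{lemma}\label{low}
Let $m$ be arbitrary. If $X\neq0$ is a subspace of $U(P)$ stable under all the $g_i$, then $\pr_iX\ne0$ for some $i$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\be$ of least height such that some $x\in X$ has a nonzero $\be$-coordinate. Then $\be$ is not simple; choose $i$ with $(\al_i,\be)=1$. Since $\pr_ix=0$, we have $g_ix=T_ix$. By \eqref{act} and minimality, the $(\be-\al_i)$-coordinate of this vector is the $\be$-coordinate of $x$. This contradicts the choice of $\be$.
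\end{proof}

\begin{lemma}\label{walk}
For each $c\in C$ there are distinct nonadjacent nodes $k,j$ such that $\pr_kg_j=T_c\pr_k$.
\end{lemma}

\begin{proof}
Consider the pairs $(\be,j)$ with $\be>0$ and $u_\be^{-1}\al_j=\al_c$. They satisfy $(\be,\al_j)=0$, and $(\theta,c)$ is one of them. Suppose $\be$ is not simple, and choose $i$ with $(\al_i,\be)=1$. If $i\not\sim j$, then $(\be-\al_i,j)$ is another such pair. If $i\sim j$, then so is $(\be-\al_i-\al_j,i)$, because $u_{\be-\al_i-\al_j}=s_js_iu_\be$ and $s_is_j\al_i=\al_j$.

We therefore reach a pair $(\al_k,j)$. By Lemma~\ref{bar}, $\overline{[\al_j,p]}$ has no $\al_k$-coordinate. The identity now follows from \eqref{act} and \eqref{g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By Lemma~\ref{low} and Proposition~\ref{bmw}, $U(P)$ has no nonzero Hecke submodule. Put $Q=M/(\Omega-l^{-1})M$. Since $K\subset(\Omega-l^{-1})M$, the natural map $M^+\to Q$ is surjective and carries $g_i$ to $T_i$.

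Conversely, let $\varphi$ be a homomorphism from $U(P)$ to a Hecke module. The map $p\mapsto\varphi[\theta,p]$ is $\cH_C$-linear, so it extends to an $\cH$-linear map $\widetilde\varphi$ on $M$. For $\be>0$, the vector $[\be,p]$ is obtained from $[\theta,p]$ by steps $[\ga,p]\mapsto[\ga-\al_i,p]$ with $(\al_i,\ga)=1$, and $g_i$ and $T_i$ agree at each step. Hence $\widetilde\varphi=\varphi$ on $M^+$. It follows that $\widetilde\varphi$ kills
\[
T_i[\al_i,p]-g_i[\al_i,p]=(1-l^{-1}\Omega^{-1})[-\al_i,p].
\]
The vectors $[-\al_i,p]$ generate $M$ over $\cH$. So $\widetilde\varphi$ kills $(\Omega-l^{-1})M$, and $\varphi$ factors through $Q$.

(ii) Let $X$ be a nonzero submodule. Since $\pr_je_i=\pr_i$ for $i\sim j$ and the diagram is connected, the subspace $\pr_iX$ of $P$ does not depend on $i$. It is nonzero by Lemma~\ref{low} and stable under $\cH_C$ by Lemma~\ref{walk}. So it equals $P$. Consequently $e_iU(P)=e_iX\subset X$ for all $i$. Thus every nonzero submodule contains the nonzero submodule generated by the $e_iU(P)$. By (i), that submodule is the kernel of $U(P)\to Q$.
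\end{proof}

\subsection{The eigenvalues of $\Omega$}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
The matrix of $\Omega$ on $M=M(P_0)$ has entries in $\mathbb Z[r^{\pm1}]$. So we may take $F=\mathbb C(r)$, where $\cH$ is split semisimple, and specialize afterwards.

Let $w_0$ and $w_C$ be the longest elements of $W$ and $W_C$, and let $N_C$ be the length of $w_C$. Then $T_{w_0}=T_{s_\theta}T_{w_C}$, and the two factors commute. Hence the central element $T_{w_0}^2$ acts on $M$ as $r^{2N_C}\Omega^2$. We use Springer's formula \cite[Theorem 9.2.2]{GP}. It says that $T_{w_0}^2$ acts by $r^{2c(\chi)}$ on the simple $\cH$-module attached to an irreducible character $\chi$ of $W$. Here $c(\chi)$ is the integer by which the sum $\Sigma$ of all reflections acts in $\chi$.

It follows that $\Omega$ is diagonalizable, with eigenvalues $\epsilon r^a$ where $\epsilon=\pm1$ and $a\in\mathbb Z$. All constituents $\chi$ of the corresponding eigenspace have $c(\chi)=a+N_C$. Intersect this eigenspace with the lattice spanned by the $[\be,1]$ over the local ring of $\mathbb C[r]$ at $r=1$, and reduce at $r=1$. The lattice becomes the permutation module with basis $([\be])_{\be\in\Phi}$, and $\Omega$ becomes $J:[\be]\mapsto[-\be]$. The eigenspace gives a subspace of the same dimension on which $J=\epsilon$ and $\Sigma=a+N_C$. Joint eigenspaces for different pairs $(\epsilon,a)$ are independent, and these dimensions add up to $2N$. So the multiplicity of $\epsilon r^a$ is the dimension of the joint eigenspace.

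There are $N_C$ positive roots orthogonal to a given root $\be$, and
\[
\Sigma[\be]=N_C[\be]+[-\be]+\sum_{(\ga,\be)=1}[\ga].
\]
In the basis $([\be]+\epsilon[-\be])_{\be>0}$ of $\ker(J-\epsilon)$, the operator $\Sigma-N_C+3$ therefore has diagonal entries $3+\epsilon$. Its off-diagonal entries are $1$, $\epsilon$ or $0$ according as $(\be,\ga)$ is $1$, $-1$ or $0$. This matrix is $G_2=\big((\be,\ga)^2\big)$ for $\epsilon=1$, and $G_1=\big((\be,\ga)\big)$ for $\epsilon=-1$. So the eigenvalues of $r^3\Omega$ are the $r^a$ with $a$ in the spectrum of $G_2$ and the $-r^b$ with $b$ in the spectrum of $G_1$, counted with multiplicity.

It remains to find these spectra. Since $\sum_{\be>0}\be\be^{\mathsf T}=hI$, the Gram matrix $G_1$ has the eigenvalue $h$ with multiplicity $n$, and $0$ with multiplicity $N-n$. Similarly, $G_2$ is the Gram matrix of the symmetric matrices $\be\be^{\mathsf T}$. Its nonzero eigenvalues are those of the operator
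\[
\Psi(S)=\sum_{\be>0}(S\be,\be)\,\be\be^{\mathsf T}
\]
on symmetric $n\times n$ matrices. In every type $\Psi(I)=2hI$.

\emph{Type $D_n$.} The positive roots are $\eps_j\pm\eps_i$ with $i<j$. On matrices with zero diagonal, $\Psi=4$. If $S=\operatorname{diag}(d_i)$, then $\Psi(S)$ is diagonal with entries $(2n-4)d_i+2\operatorname{tr}S$. This gives the eigenvalues $4n-4$, $2n-4$ and $4$, with multiplicities $1$, $n-1$ and $n(n-1)/2$. The kernel of $G_2$ has the remaining dimension $n(n-3)/2$.

\emph{Type $E_n$.} The group $W$ has no basic invariant of degree $4$. So $\sum_{\be>0}(x,\be)^4$ is a multiple of $(x,x)^2$. Polarizing gives $\Psi(S)=\kappa\,(2S+(\operatorname{tr}S)I)$, and $S=I$ gives $\kappa=2h/(n+2)$. Thus $\Psi$ acts on traceless matrices by $4h/(n+2)$. For $n=6,7,8$ this equals $6,8,12$, with multiplicity $20,27,35$. The kernel of $G_2$ has dimension $15,35,84$.

\emph{Type $A_n$.} Here $G_2-4I$ is the adjacency matrix of the line graph of the complete graph on $n+1$ vertices. Its eigenvalues are $2n-2$, $n-3$ and $-2$, with multiplicities $1$, $n$ and $(n+1)(n-2)/2$.
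\end{proof}

\subsection{Proof of the Main Theorem}

By Proposition~\ref{artin}, the invariant subspaces of $V$ are the annihilators of those of $U(P_0)$.

Suppose first that $r^2\ne1$. Since $r^3(\Omega-l^{-1})=r^3\Omega-t$, Theorem~\ref{T1} shows that $V$ has a unique maximal invariant subspace, dual to the cokernel of $r^3\Omega-t$. By Theorem~\ref{T2}(i), this subspace is nonzero exactly for the listed values of $t$.

We saw that $r^3\Omega$ is diagonalizable over $\mathbb C(r)$. So it is killed by $\prod_x(X-x)$, where $x$ runs over the distinct monomials in the table, and this identity survives specialization. If $t$ is a simple root of the specialized polynomial, its geometric and algebraic multiplicities agree. This proves Theorem~\ref{T2}(ii).

Suppose now that $r^2=1$. The listed values are then $1$ and $-1$. We have $m=0$ and $\overline{[\be,1]}=[\be,1]$. Put $y_\be=r^{\operatorname{ht}\be}[\be,1]$. Then
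\[
vg_i\,y_\be=y_{s_i\be}\quad(\be\ne\al_i),\qquad vg_i\,y_{\al_i}=t\,y_{\al_i}.
\]
If $t^2\ne1$, then $g_i^2-1$ is a nonzero multiple of the projection onto $Fy_{\al_i}$. By Lemma~\ref{low}, a nonzero invariant subspace contains some $y_{\al_i}$, and hence every $y_\be$. If $t=1$, the vector $\sum_\be y_\be$ spans an invariant line. If $t=-1$, then $y_\be\mapsto\be$ is an equivariant map onto $F\otimes\mathbb Z\Phi$, which has dimension $n<N$. So the criterion holds in this case too.

The criterion is unchanged by extension of $F$, which gives absolute irreducibility.\hfill$\square$

\section{Semisimplicity of the CGW algebra of type $D_n$}

In this section $\operatorname{char}F\neq2$ and $m\ne0$. We take $\al_1=\eps_1+\eps_2$ and $\al_i=\eps_i-\eps_{i-1}$ for $i\ge2$, so that $\theta=\eps_{n-1}+\eps_n$. The algebra $B$ depends only on $l$ and $m$, so the problem is symmetric under $r\mapsto-r^{-1}$.

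Let $Y$ be the involution exchanging nodes $1$ and $2$, and put $\widetilde B=B\rtimes\langle Y\rangle$. Since $\operatorname{char}F\ne2$, an algebra and its skew group algebra by $\langle Y\rangle$ are semisimple together. We use two groups of known results.

\emph{Hecke algebras of type $B$} \cite{AK,Ar}. Let $\tH_k$ be the Hecke algebra of type $B_k$ with generators $Y,T_2,\dots,T_k$ and $Y^2=1$. It has dimension $2^kk!$, and $\tH_n=\cH\rtimes\langle Y\rangle$ with $T_1=YT_2Y$. The algebra $\tH_n$ is semisimple if and only if \eqref{ss} holds.

In that case, for $k\le n$, the simple $\tH_k$-modules $S^\mu$ are indexed by the bipartitions $\mu$ of $k$. The restriction of $S^\mu$ to $\tH_{k-1}$ is the sum of the modules obtained by removing one box. A box $x$ in row $i$ and column $j$ has content $c(x)=j-i$. Its residue is $\res(x)=r^{2c(x)}$ in the first component and $-r^{2c(x)}$ in the second. Put $L_1=Y$ and $L_i=T_iL_{i-1}T_i$. On the seminormal basis vector attached to a standard tableau, $L_i$ acts by the residue of the box containing $i$. Consider the span of the tableaux in which $k-1$ and $k$ occupy two given boxes. On it $T_k$ acts by $r$ if the boxes are in one row, and by $-r^{-1}$ if they are in one column. Otherwise it has both eigenvalues.

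\emph{BMW algebras of type $A$} \cite{RS1}. The algebra $\BMW_k$ of type $A_{k-1}$ has dimension $(2k-1)!!$. Suppose $\delta\neq0$ and $k\ge3$. Then it is semisimple if and only if $r^{2j}\ne1$ for $1\le j\le k$ and
\begin{equation}\label{RS}
l\notin\bigcup_{j=3}^k\{r^{3-2j},\,-r^{2j-3},\,\pm r^{3-j},\,\pm r^{j-3}\}.
\end{equation}
The algebra $\BMW_2$ is semisimple when $r$, $-r^{-1}$ and $l^{-1}$ are distinct. Identifying $g_1$ with $g_2$ maps $B$ onto $\BMW_n$.

\subsection{Proof of the necessary condition}

\begin{lemma}\label{nec}
In any type, if $l^{-1}$ is an eigenvalue of $T_{s_\theta}$ on some $\cH$-module, then $B$ is not semisimple.
\end{lemma}

\begin{proof}
Take $P=\cH_C$. Then $M(P)=\cH$, and $\Omega-l^{-1}$ is right multiplication by a noninvertible element. By Theorem~\ref{T1}(i), $U(P)$ has a nonzero Hecke quotient but no nonzero Hecke submodule.
\end{proof}

Suppose $B$ is semisimple. Then so is $\cH$, and \eqref{ss} holds. By symmetry it suffices to show that $l\notin\cE_n(r)$.

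Cancelling its two letters $Y$ turns $L_{n-1}L_n$ into a word of length $4n-6$ in $T_1,\dots,T_n$. This word represents $s_\theta s_n$, which has length $(2h-3)+1=4n-6$. Hence
\[
T_{s_\theta}=L_{n-1}L_nT_n^{-1}.
\]
We compute some eigenvalues by placing $n-1$ and $n$ in two boxes of a bipartition of $n$.

For $2\le k\le n$, take the last two boxes of the first component of $((k),(n-k))$. This gives the eigenvalue $r^{4k-7}$, so $l\ne r^{7-4k}$.

Next take removable boxes in different components, with contents adding up to $s$. Every $s$ with $|s|\le n-2$ occurs. Indeed, we may use $((s+1,1^{n-2-s}),(1))$ for $s>0$, its conjugate for the opposite value, and $((2,1^{n-4}),(1,1))$ for $s=0$. Where $T_n=-r^{-1}$ we obtain the eigenvalue $r^{2s+1}$. So $l\ne r^j$ for all odd $j$ with $3-2n\le j\le2n-5$.

In particular $l\ne r^{-1}$, and by symmetry $l\neq-r$. Thus $\delta\ne0$. The quotient $\BMW_n$ is semisimple, so \eqref{RS} gives $l\ne\pm r^j$ for $|j|\le n-3$.\hfill$\square$

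\subsection{Proof of the sufficient condition}

Assume \eqref{ss} and $l\notin\cE_n(r)\cup\cE_n(-r^{-1})$. We may take $F$ algebraically closed. We have $\delta\ne0$, and $\BMW_k$ is semisimple for all $k\le n$ by \eqref{RS}. We shall account for the dimension of $\widetilde B$ using $\BMW_n$ and two cyclotomic BMW algebras. Liu and Luan \cite{LL} use an analogous reduction for the Brauer algebra.

For $z\in\{r,-r^{-1}\}$, let $\cB_k=\cB_k^z$ be generated by $Y$ and $g_i,e_i$ ($2\le i\le k$). The relations are those of $\BMW_k$, together with
\begin{gather*}
Y^2=1,\qquad Yg_2Yg_2=g_2Yg_2Y,\qquad Yg_i=g_iY\quad(i\ge3),\\
e_2Ye_2=0,\qquad e_2Yg_2Y=Yg_2Ye_2=ze_2.
\end{gather*}
We put $\cB_0=F$ and $\cB_1=F[Y]/(Y^2-1)$. Choose $u$ with $u^2=l/z$. With the generator $uY$, this is the cyclotomic BMW algebra of \cite[\S2]{Go} with $q=r$, $\rho=l$ and cyclotomic parameters $u,-u$. The moments are $\omega_j=\delta u^j$ for even $j$ and $\omega_j=0$ for odd $j$.

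The parameters are called admissible if $e_2$ and $Ye_2$ are linearly independent in $\cB_2$. This is the case here, as shown by the representation
\[
g_2=\begin{pmatrix}l^{-1}&0\\0&z\end{pmatrix},\qquad
e_2=\begin{pmatrix}\delta&0\\0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For admissible parameters $\dim\cB_k=2^k(2k-1)!!$, and $\cB_{k-1}$ embeds in $\cB_k$ \cite{GH,WY}. Moreover \cite[\S6]{GG}, $e_k$ commutes with $\cB_{k-2}$, and
\begin{equation}\label{tower}
\cB_ke_k=\cB_{k-1}e_k,\qquad e_k\cB_{k-1}e_k=\cB_{k-2}e_k.
\end{equation}
The $e_i$ are conjugate, and the quotient of $\cB_k$ by the ideal they generate is $\tH_k$. We keep the name Hecke module for a module over this quotient.

Put $g_1=Yg_2Y$ and $e_1=Ye_2Y$. Then $g_1,\dots,g_k,e_1,\dots,e_k$ satisfy the CGW relations of type $D_k$, where $D_2=A_1\times A_1$ and $D_3=A_3$. In addition,
\begin{equation}\label{z}
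g_1e_2=ze_2,\qquad g_2e_1=ze_1.
\end{equation}
In particular $\widetilde B$ maps onto $\cB_n^z$.

\begin{lemma}\label{spin}
Let $k\geq2$, and let $y$ be a vector in a module for the CGW algebra of type $D_k$. Suppose $y$ is killed by all the $e_i$ and is an eigenvector of $g_2,\dots,g_k$. Then $y$ generates a Hecke module.
\end{lemma}

\begin{proof}
Let $\omega=\frac12(\eps_1+\dots+\eps_k)$. Its inner product with any root is $0$ or $\pm1$, and its stabilizer is $\langle s_2,\dots,s_k\rangle$. For $\nu\in W\omega$ put $y_\nu=g_wy$, where $w$ is the shortest element with $w\omega=\nu$. Let $E_d$ be the span of the $y_\nu$ for which $w$ has length at most $d$. We show by induction on $d$ that all the $e_i$ kill $E_d$. This holds for $d=0$.

Assume it holds for $d$, and let $y_\nu$ be one of the vectors spanning $E_d$. If $(\al_i,\nu)=1$, then $g_iy_\nu=y_{s_i\nu}$. If $(\al_i,\nu)=0$, then $g_iy_\nu\in Fy_\nu$ by Deodhar's lemma. If $(\al_i,\nu)=-1$, then $g_iy_\nu=g_i^2y_{s_i\nu}=y_{s_i\nu}-my_\nu$. In the last two cases both $g_iy_\nu$ and $g_i^{-1}y_\nu=(g_i+m)y_\nu$ lie in $E_d$.

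The new vectors in $E_{d+1}$ have the form $g_jy_\nu$ with $(\al_j,\nu)=1$. If $i=j$ or $i\not\sim j$, then $e_i$ commutes with $g_j$ and so kills this vector. If $i\sim j$, then $(\al_i,\nu)\ne1$, because $\al_i+\al_j$ is a root. By \eqref{cons},
\[
e_ig_jy_\nu=e_ie_jg_i^{-1}y_\nu\in e_ie_jE_d=0.
\]
This completes the induction. The formulas above show that $\bigcup_dE_d$ is a submodule.
\end{proof}

The next proposition falls within the scope of the criterion of Rui and Si \cite{RS2}. We give a direct proof, by the familiar method of restriction along the tower.

\begin{prop}\label{cyc}
The algebra $\cB_k^z$ is semisimple for $k\le n$ and both values of $z$.
\end{prop}

\begin{proof}
By symmetry we may take $z=r$. Suppose $k\le n$ is minimal such that $\cB_k$ is not semisimple. Then $k\ge2$. Let $e=e_k/\delta$. By \eqref{tower}, $e\cB_ke$ is a quotient of $\cB_{k-2}$, and so is semisimple.

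\emph{Step 1: a nonsplit extension.} There is a nonsplit sequence
\[
0\to R\to E\to S\to0
\]
with $R$ and $S$ simple. They are not both Hecke modules, since otherwise $eE=0$ and $E$ is a module for the semisimple algebra $\tH_k$. Nor can $eR$ and $eS$ both be nonzero. For in that case an $e\cB_ke$-stable complement $E'$ to $eR$ in $eE$ satisfies $e\cB_kE'=E'$, and so generates a complement to $R$. Dualizing by the anti-involution that fixes the generators, we may assume that $R=S^\mu$ is a Hecke module and that $eS\ne0$.

Since $R$ is the only nonzero proper submodule, \eqref{tower} gives $E=\cB_{k-1}eE$. The $\cB_{k-2}$-module $eE\cong eS$ is simple. As $\cB_{k-1}$ is semisimple, $E$ maps onto each simple constituent of the restriction of $S^\mu$ to $\cB_{k-1}$. Such a map is nonzero on $eE$. Hence $eE$ is a Hecke module $S^\lambda$, and every bipartition obtained from $\mu$ by removing one box contains $\lambda$. Write $\mu\setminus\lambda=\{x,x'\}$. Then every removable box of $\mu$ is $x$ or $x'$.

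\emph{Step 2: the value of $l$.} Define $L_1=Y$ and $L_i=g_iL_{i-1}g_i$ in $\cB_k$. The product $L_1\cdots L_k$ is central, being the image of a central element of the Artin group of type $B_k$. We have $L_1L_2e_2=zl^{-1}e_2$ and
\[
L_{i-1}L_i=g_{i-1}g_i\,(L_{i-2}L_{i-1})\,g_ig_{i-1}.
\]
By induction and \eqref{cons}, $L_{k-1}L_ke_k=zl^{-1}e_k$. So the central element acts on $eE$, and therefore on $E$, by $rl^{-1}$ times the product of the residues of $\lambda$. Comparing with its action on $S^\mu$ gives $rl^{-1}=\res(x)\res(x')$. With $s=c(x)+c(x')$, this reads
\[
l=\pm r^{1-2s},
\]
where the sign is $+$ exactly when the two boxes lie in the same component.

\emph{Step 3: the shape of $\mu$.} If the boxes lie in different components, then $|s|\le k-2$ and $l\in\cE_n(-r^{-1})$, which is excluded. So they lie in the same component, and by Step 1 the other component is empty.

Suppose both boxes are removable, in positions $(i,j)$ and $(i',j')$. They lie in different rows and in different columns. So $i+i'$ and $j+j'$ are both between $3$ and $k$, and $|s|\le k-3$.

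Otherwise $\mu$ has only one removable box. It is then a rectangle with $a$ rows and $b$ columns, and $s=2(b-a)\pm1$. If $a,b\ge2$, then $|b-a|\le k/2-2$, and again $|s|\le k-3$.

Whenever $|s|\le k-3$ we have $l\in\cE_n(r)$. If $a=1$, then $l=r^{7-4k}\in\cE_n(r)$. So $\mu$ is a single column. Thus $R$ is one-dimensional, and $g_2,\dots,g_k$ act on it by $-r^{-1}$.

\emph{Step 4: the column.} The dual sequence $0\to S^*\to E^*\to R^*\to0$ is nonsplit, but it splits over the semisimple algebra $\BMW_k$. So there is a vector $y\notin S^*$ with $g_iy=-r^{-1}y$ and $e_iy=0$ for $2\le i\le k$. It generates $E^*$. By \eqref{z},
\[
re_1y=g_2e_1y=e_1g_2y=-r^{-1}e_1y.
\]
Since $r^2\ne-1$, we get $e_1y=0$.

Let $B'$ be the subalgebra generated by $g_1,\dots,g_k$. By Lemma~\ref{spin}, all the $e_i$ kill $B'y$. Now $E^*=B'y+YB'y$ and $e_2Y=Ye_1$. Hence $e_2E^*=0$, which contradicts $eS\ne0$.
\end{proof}

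We can now finish the proof of Theorem~\ref{T3}. Put $d=(2n-1)!!$. Since $\delta\neq0$, \cite[Theorem 1.1]{CGWD} gives
\[
\dim B=(2^n+1)d-(2^{n-1}+1)n!.
\]
The algebra $\widetilde B$ has the semisimple quotient $\tH_n$. It has four further semisimple quotients: $\BMW_n$ with $Y=1$, $\BMW_n$ with $Y=-1$, $\cB_n^r$ and $\cB_n^{-1/r}$. Consider the simple modules of these four algebras on which $e_2\ne0$. On the image of $e_2$, the element $g_1$ acts by $l^{-1}$, $l^{-1}$, $r$ and $-r^{-1}$ respectively. These three scalars are distinct, and $Y$ separates the first two families. So all these $\widetilde B$-modules are pairwise nonisomorphic.

Adding the simple modules of $\tH_n$, the squares of the dimensions sum to
\[
2^nn!+2(d-n!)+2(2^nd-2^nn!)=2\dim B=\dim\widetilde B.
\]
Hence $\widetilde B$ is semisimple, and so is $B$.\hfill$\square$

\end{document}
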